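\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bo}[1]{\boldsymbol{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A height gap for unlikely intersections]{A height gap for unlikely intersections in products of families of elliptic curves and the multiplicative group}
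\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barroero and Capuano considered a curve in a product of powers of two non-isogenous families of elliptic curves, or of one family and the multiplicative group. They showed that a new relation appears in both factors at only finitely many points. We prove that this remains true for relations that hold approximately, in the sense of heights, and we bound the admissible error in terms of the Euler characteristic $-\chi$ of the curve. For the multiplicative group the bound is $10^{-4}/\chi$. It is optimal up to the numerical constant, and the elliptic family can be replaced by any abelian scheme. For two elliptic families the bound is polynomial in $1/\chi$ and uniform in the points of the second family. It has the optimal order when their field of definition has a bounded number of branch points.
\end{abstract}

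\maketitle

\section{Introduction}

For $\lambda\neq 0,1$ we write $E_\lambda$ for the Legendre curve
$$
Y^2=X(X-1)(X-\lambda).
$$
Let $\cC$ be a smooth irreducible curve over $\Qbar$ with a non-constant regular function $\lambda$ that omits $0$ and $1$. Let $P_1,\dots,P_n$ be linearly independent points of $E_\lambda$ over $\Qbar(\cC)$. Besides these, we are given one of the following:
\begin{itemize}
\item a regular function $\mu$ omitting $0$ and $1$, possibly constant, and points $Q_1,\dots,Q_m$ of $E_\mu$ over $\Qbar(\cC)$;
\item regular functions $u_1,\dots,u_m$ without zeros on $\cC$.
\end{itemize}
All of these specialize at every $\bo{c}\in\cC(\C)$. We denote by $\chi=\chi(\cC)$ the negative of the Euler characteristic of $\cC(\C)$, that is, twice the genus, minus $2$, plus the number of points at infinity. The existence of $\lambda$ forces $\chi\geq 1$.

Assume for a moment that the $Q_j$, or the $u_j$, are independent too, and that $E_\lambda$ and $E_\mu$ are not generically isogenous. The two main theorems of Barroero and Capuano \cite[Theorems 1.1 and 1.2]{BC17} then say that only finitely many $\bo{c}$ give both a relation among the $P_i(\bo{c})$ and one among the $Q_j(\bo{c})$, or the $u_j(\bo{c})$.

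In this article we show that the two relations cannot even hold approximately, and we say by how much they must fail. Let $h$ be the absolute logarithmic Weil height and $\hh$ the N\'eron--Tate height. We use $\hh$ both on the fibers and over $\Qbar(\cC)$, where the Weil height of a function is its degree. For $\bo{c}\in\cC(\Qbar)$ we put
$$
\epsilon_{\bo{P}}(\bo{c})=\inf_P\frac{\hh(P(\bo{c}))}{\hh(P)},\qquad
\epsilon_{\bo{Q}}(\bo{c})=\inf_Q\frac{\hh(Q(\bo{c}))}{\hh(Q)},\qquad
\epsilon_{\bo{u}}(\bo{c})=\inf_u\frac{h(u(\bo{c}))}{\deg u}.
$$
Here $P=\sum a_iP_i$, $Q=\sum b_jQ_j$ and $u=\prod u_j^{b_j}$ run over all integer combinations for which the denominator is not zero, and $\inf\emptyset=\infty$. A small value means that some combination has, at $\bo{c}$, a much smaller height than its size suggests.

\begin{theorem}\label{thm1}
Suppose that $\lambda$, $\mu$ and $P_1,\dots,P_n$ as above are given on a smooth irreducible curve $S$ over $\Qbar$, and that $E_\lambda$ and $E_\mu$ are not isogenous over the algebraic closure of $\Qbar(S)$. There is $\gamma>0$, depending only on these data, with the following property. Let $\cC\to S$ be a non-constant morphism of degree $N$, and let $Q_1,\dots,Q_m$ be any points of $E_\mu$ over $\Qbar(\cC)$. Then all but finitely many $\bo{c}\in\cC(\Qbar)$ satisfy
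$$
\epsilon_{\bo{P}}(\bo{c})+\epsilon_{\bo{Q}}(\bo{c})\geq\frac{\gamma}{\chi}\left(\frac{N}{\chi}\right)^{5}.
$$
\end{theorem}

The bound involves neither $m$ nor the degrees, heights or number field of definition of the $Q_j$. If $\cC\to S$ is finite, then $\chi/N$ is at most $\chi(S)$ plus the number of branch points. For a bounded number of branch points we therefore get the order $1/\chi$, which is optimal.

For the multiplicative group we always get the optimal order, and the constant is absolute.

\begin{theorem}\label{thm2}
Let $\cC$, $\lambda$, $P_1,\dots,P_n$ and $u_1,\dots,u_m$ be as above. Then all but finitely many $\bo{c}\in\cC(\Qbar)$ satisfy
\begin{equation}\label{gap}
\epsilon_{\bo{P}}(\bo{c})+\epsilon_{\bo{u}}(\bo{c})\geq\frac{1}{10^4\,\chi}.
\end{equation}
\end{theorem}

The claims of optimality are proved in Section \ref{sharp}.

These statements contain the theorems of \cite{BC17} for non-constant $\lambda$. (When $\lambda$ and $\mu$ are both constant, that paper refers to Habegger and Pila \cite{HP}.) Indeed, a relation among the $P_i(\bo{c})$ makes $\bo{c}$ algebraic and gives $\epsilon_{\bo{P}}(\bo{c})=0$. A combination $Q$ with $\hh(Q)=0$ is torsion or constant. Hence, if the $Q_j$ are independent, a non-trivial combination that vanishes at $\bo{c}$ has $\hh(Q)>0$ and gives $\epsilon_{\bo{Q}}(\bo{c})=0$. The same goes for the $u_j$. If $E_\mu$ is constant with endomorphism ring $\Z[\vartheta]$, one adds the points $\vartheta Q_j$ to the list.\\

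For exact relations, the case $n=m=1$ goes back to Masser and Zannier \cite{MZ} and to Bertrand, Masser, Pillay and Zannier \cite{BMPZ}. Powers of one family are treated in \cite{BC16} and general abelian schemes in \cite{BC20}. These results are instances of the Zilber--Pink conjecture, for which an effective proof has just been announced in \cite{OAI}; see \cite{DO} for an account, which also reports an announcement by Alp\"oge. That conjecture makes no assertion about approximate relations, and we do not use it.

The closest earlier work is that of DeMarco and Mavraki. They proved a Bogomolov-type theorem for curves in products of elliptic surfaces \cite{DM20}, which K\"uhne \cite{Kuh} extended to higher dimension. In \cite{DM24} they obtained finiteness for two approximate relations in a power of one non-isotrivial family, and they point out that their method applies to products of non-isotrivial families as well. Their admissible error depends on the curve in an unspecified way, and there is no toric factor. In constant groups, approximate relations were studied by Habegger \cite{Hab} and Viada \cite{Via}. The Bogomolov-type bounds of Amoroso and David \cite{AD} and Galateau \cite{Gal} for such groups are expressed in terms of the degree and lose a power of its logarithm. For a curve in its Jacobian, bounds in terms of the genus are known; see for instance \cite{Wil}.\\

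We illustrate the theorems with the points
$$
P_1=\left(2,\sqrt{2(2-\lambda)}\right),\qquad P_2=\left(3,\sqrt{6(3-\lambda)}\right)
$$
used in \cite{BC17}. They are defined on a cover of degree $4$ of $\mathbb{P}^1\setminus\{0,1,\infty\}$ with $\chi=8$. Let $\xi_1,\dots,\xi_m$ be distinct algebraic numbers. Removing the points above them increases $\chi$ by at most $4m$. By Theorem \ref{thm2}, all but finitely many of the $\lambda_0$ at which $P_1$ and $P_2$ become dependent satisfy
$$
h\left((\lambda_0-\xi_1)^{b_1}\cdots(\lambda_0-\xi_m)^{b_m}\right)\geq\frac{|b_1|+\dots+|b_m|}{20000\,(m+2)}\qquad\text{for all }(b_1,\dots,b_m)\in\Z^m.
$$

Next, let $Q_j$ be a point of $E_{-\lambda}$ with abscissa $\xi_j$. Here $N$ is in general exponential in $m$, but $\chi/N\ll m$. By Theorem \ref{thm1}, all but finitely many of the same $\lambda_0$ satisfy $\hh(Q(\lambda_0))\geq\gamma' m^{-6}\,\hh(Q)/N$ for every combination $Q$ of the $Q_j$. The constant $\gamma'>0$ depends neither on $m$ nor on the $\xi_j$.\\

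Our proofs use no point counting. As in \cite{DM24}, we attach adelic line bundles on $\cC$ to $P$ and to $Q$ or $u$, and we compare their curvature measures. By the Hodge index theorem, the sum of the two normalized heights is asymptotically bounded below in terms of the energy of the difference of these measures. This principle is familiar on the projective line from \cite{FRL} and \cite{DKY}. Our main task is to bound this energy from below independently of the coefficients $a_i$ and $b_j$.

For the multiplicative group, a Bochner identity shows that the measure of $P$ varies slowly in the hyperbolic metric, while the measure of $u$ lives on the real curve $|u|=1$. We separate them with one explicit test function. For two elliptic families both measures are smooth. We show that their densities differ at order at most four, and we add up this discrepancy over about $\chi$ small discs. Finally, Silverman's height bound \cite{Sil} lets us treat all coefficients at once.

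We expect Theorem \ref{thm1} to hold with right-hand side $\gamma/\chi$ and an absolute $\gamma$, but we have not been able to prove this. Our estimates use only the archimedean places, and these cannot distinguish uniformly between families such as $E_\lambda$ and $E_{\lambda+1/l}$ for large integers $l$. Also, we do not bound the finite exceptional sets, which may depend on all the data.\\

Nothing in the proof of Theorem \ref{thm2} is special to elliptic curves. In the language of abelian schemes the result reads as follows. Note that the constant does not depend on the relative dimension or on the polarization.

\begin{theorem}\label{thm3}
Let $\cC$ be a smooth irreducible curve over $\Qbar$ with $\chi>0$. Let $\cA\to\cC$ be an abelian scheme, and define $\hh$ by a symmetric relatively ample line bundle. Let $P_1,\dots,P_n$ be sections whose N\'eron--Tate Gram matrix over $\Qbar(\cC)$ is positive definite, and let $u_1,\dots,u_m$ be regular functions without zeros on $\cC$. Then \eqref{gap} holds for all but finitely many $\bo{c}\in\cC(\Qbar)$.
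\end{theorem}

The form $\hh$ is positive definite on the real span of the sections modulo the constant ones \cite[Chapter 6, Theorem 5.4]{Lang}. So, if $\cA$ has no constant part, the hypothesis just says that the $P_i$ are independent over $\Z$. In particular Theorem \ref{thm3} includes Theorem \ref{thm2}.

\section{Preliminaries}\label{prelim}

We distinguish three cases:
\begin{enumerate}
\item the setting of Theorem \ref{thm1}, with $\mu$ non-constant;
\item the setting of Theorem \ref{thm1}, with $\mu$ constant;
\item the setting of Theorem \ref{thm3}.
\end{enumerate}
Let $\Lambda$ be the group generated by the $P_i$, and $\Gamma$ the group generated by the $Q_j$ or by the $u_j$. We call an element $v$ of one of these groups \emph{moving} if $\hh(v)>0$, respectively $\deg v>0$. For such a $v$ we set
$$
h_v(\bo{c})=\frac{\hh(v(\bo{c}))}{\hh(v)},\qquad\text{respectively}\qquad h_v(\bo{c})=\frac{h(v(\bo{c}))}{\deg v}.
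$$
Elliptic schemes are polarized by their zero section.

Fix an embedding of $\Qbar$ in $\C$ and put $X=\cC(\C)$. If $t$ is a local coordinate, we write $\partial=\partial/\partial t$ and $\db=\partial/\partial\bar t$, and $d^2t$ is Lebesgue measure. Over a small disc, a polarized abelian scheme of relative dimension $g$ has the form $\C^g/(\Theta\Z^g+Z\Z^g)$. Here $\Theta$ is a constant diagonal matrix with positive integer entries, and $Z$ is a holomorphic symmetric matrix with $Y=\Im Z$ positive definite. The hermitian form of the polarization has matrix $Y^{-1}$.

Given a holomorphic $z$ with values in $\C^g$, we write $z=\Theta\alpha+Z\beta$ with $\alpha,\beta$ real, and we define
$$
w=w(z)=z'-Z'\beta,\qquad\rho(z)={}^t\ol{w}\,Y^{-1}w.
$$
Then
\begin{equation}\label{betti}
w\,dt=\Theta\,d\alpha+Z\,d\beta.
\end{equation}
Thus $w(z)$ is $\R$-linear in $z$, and it vanishes if $\alpha$ and $\beta$ are constant. The imaginary part of \eqref{betti} gives $\db\beta=-Y^{-1}\ol{w}/2i$, whence
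\begin{equation}\label{vekua}
\db w=BY^{-1}\ol{w},\qquad\text{where } B=\partial Y=Z'/2i.
\end{equation}

If $z$ is a logarithm of a section $P$, then \eqref{betti} shows that $w\,dt$ is a global smooth section of $\operatorname{Lie}(\cA)\otimes\Omega^1_X$. The measure $\rho(z)\,d^2t$ is then global too. It is the pull-back by $P$ of the Betti form, and its total mass is $\hh(P)$; see \cite[Section 2 and Theorem B]{CGHX}. If $\hh(P)>0$ we thus obtain a probability measure
$$
\omega_P=\rho(z)\,d^2t/\hh(P).
$$
For a non-constant function $u$, we let $\omega_u$ be the pull-back by $u$ of the Haar probability measure of the unit circle, divided by $\deg u$. This is a probability measure on $X$ as well.

For elliptic curves we write $\tau$ and $y$ instead of $Z$ and $Y$, and \eqref{vekua} becomes $\db w=b\ol{w}$ with $b=\tau'/2iy$. We need a converse.

\begin{lemma}\label{converse}
Every smooth solution of $\db w=b\ol{w}$ on a disc equals $w(z)$ for some holomorphic $z$.
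\end{lemma}

\begin{proof}
There are unique real $1$-forms with $w\,dt=\eta_1+\tau\eta_2$, and $\eta_2=\Im(w\,dt)/y$. We have $d\tau\wedge\eta_2=b\ol{w}\,d\bar t\wedge dt=d(w\,dt)$. Therefore $d\eta_1+\tau\,d\eta_2=0$, so both forms are closed. Write $\eta_1=d\alpha$ and $\eta_2=d\beta$. Then $z=\alpha+\tau\beta$ satisfies $dz=(w+\tau'\beta)\,dt$, as required.
\end{proof}

In the remainder of this section we are in case (1) or (2). Fix a coordinate disc $U\subseteq S(\C)$. Let $\tau_1$ and $\tau_2$ be period ratios of $E_\lambda$ and $E_\mu$ on $U$. We attach the indices $1$ and $2$ accordingly to $y$, $w$ and $\rho$. Choose logarithms of the $P_i$ on $U$, relative to the lattice $\Z+\Z\tau_1$. For $\bo{x}\in\R^n$, let $z_{\bo{x}}$ be their linear combination with coefficients $x_1,\dots,x_n$.

\begin{lemma}\label{transc}
If $\bo{x}\neq0$, then $z_{\bo{x}}$ is transcendental over $\C(\tau_1)$. In case (1), so is $\tau_2$.
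\end{lemma}

\begin{proof}
By Bertrand's theorem \cite[Th\'eor\`eme L]{Ber}, in the form of \cite[Lemma 2.1]{BC17}, elliptic logarithms of independent points of a non-isotrivial elliptic curve are algebraically independent over the field generated over $\C$ by the periods. Our logarithms are obtained from those by dividing by a period. This gives the first claim.

The non-constant functions $j(\tau_1)$ and $j(\tau_2)$ are algebraically dependent. If $\tau_1$ and $\tau_2$ were so too, the Ax--Lindemann theorem for the $j$-function \cite[Theorem 1.6]{Pila} would show that they are related by an element of $\mathrm{GL}_2^+(\Q)$. Then $E_\lambda$ and $E_\mu$ would be isogenous.
\end{proof}

In the next proof we treat holomorphic and antiholomorphic functions as independent. This device comes from \cite{ACZ}, and it serves a similar purpose in \cite{DM24}. For us it matters that $z$ is an arbitrary holomorphic function.

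\begin{lemma}\label{rigid}
Let $\bo{x}\neq0$. There is no holomorphic function $z$ on a disc inside $U$ such that $\rho_2(z)=\rho_1(z_{\bo{x}})$ on that disc. In particular, $\rho_1(z_{\bo{x}})$ is not identically zero.
\end{lemma}

\begin{proof}
Suppose there is one. Put $z_1=z_{\bo{x}}$, $z_2=z$ and
$$
A_j=2iy_jw_j(z_j)=z_j'(\tau_j-\ol{\tau}_j)-\tau_j'(z_j-\ol{z}_j).
$$
Our assumption becomes
\begin{equation}\label{polar}
A_1\ol{A}_1(\tau_2-\ol{\tau}_2)^3=A_2\ol{A}_2(\tau_1-\ol{\tau}_1)^3.
\end{equation}
Let $\cM$ be the field of meromorphic functions on the disc and $\ol{\cM}$ the field of their conjugates. They are linearly disjoint over $\C$, so \eqref{polar} holds in $\cM\otimes_\C\ol{\cM}$. We pass to the quotient $\mathcal{R}=\cM\otimes_{\C(T)}\ol{\cM}$, where $T$ acts as $\tau_1$ on the first factor and as $\ol{\tau}_1$ on the second. In this non-zero ring $\tau_1=\ol{\tau}_1$, while $\tau_1'$ and $\ol{\tau_1'}$ are units. Hence \eqref{polar} gives
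\begin{equation}\label{zero}
(z_1-\ol{z}_1)^2(\tau_2-\ol{\tau}_2)^3=0\quad\text{in }\mathcal{R}.
\end{equation}

Now let $f\in\cM$ be transcendental over $\C(\tau_1)$. The ring $\C(\tau_1,f)\otimes_{\C(T)}\ol{\cM}$ is a localization of a polynomial ring in $f$ over $\ol{\cM}$. So it is a domain in which $f-\ol{f}\neq0$. Since $\mathcal{R}$ is free over it, $f-\ol{f}$ is not a zero divisor in $\mathcal{R}$. By Lemma \ref{transc} this applies to $z_1$, and to $\tau_2$ in case (1). In case (2), $\tau_2-\ol{\tau}_2$ is a non-zero constant. In both cases \eqref{zero} is impossible. For the last assertion take $z=0$.
\end{proof}

\section{Heights and energy}\label{energy}

We give $X$ its complete metric of curvature $-1$. The gradient $\nabla$ and the Laplacian $\Delta=\operatorname{div}\nabla$ refer to this metric. Let $\nu$ be the area measure divided by $2\pi$, so that $\nu(X)=\chi$ by Gauss--Bonnet. The Dirichlet integral
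$$
\cD(\phi)=\int_X|\nabla\phi|^2\,d\nu
$$
is conformally invariant. For probability measures $\omega$ and $\omega'$ on $X$, we define $\|\omega-\omega'\|$ as the least $\delta\in[0,\infty]$ such that
\begin{equation}\label{test}
\left|\int\phi\,d\omega-\int\phi\,d\omega'\right|\leq\delta\,\cD(\phi)^{1/2}
\end{equation}
for all smooth real $\phi$ with compact support.

By completeness there are compactly supported Lipschitz functions $0\leq\zeta_j\leq1$ that increase to $1$ and satisfy $|\nabla\zeta_j|\leq1/j$. We have $\cD(\zeta_j\phi)^{1/2}\leq\cD(\phi)^{1/2}+\sup|\phi|\sqrt{\chi}/j$. Smoothing $\zeta_j\phi$ and letting $j\to\infty$, we see that \eqref{test} extends to all bounded locally Lipschitz $\phi$ with $\cD(\phi)<\infty$.

Let $k$ be a totally imaginary number field over which all our data are defined. Each embedding $\sigma\colon k\to\C$ gives a Riemann surface $X_\sigma$ and measures $\omega_{v,\sigma}$. We use the adelic line bundles of Yuan and Zhang \cite{YZ} on the quasi-projective curve $\cC$ over $k$. An integrable adelic line bundle $\ol{L}$ has a degree, a height function $h_{\ol{L}}$, and a curvature measure on each $X_\sigma$. Two such bundles have an intersection number. Degrees, curvatures and intersection numbers are limits of those of hermitian $\Q$-line bundles on projective models. We divide heights and intersection numbers by $[k:\Q]$, and $\liminf_{\bo{c}}$ is taken over the complements of finite subsets of $\cC(\Qbar)$.

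\begin{proposition}[\cite{YZ}, Proposition 4.1.1 and Theorems 5.3.3 and 6.1.1]\label{YZ}
\leavevmode
\begin{enumerate}
\item[(i)] Nef adelic line bundles are integrable, and their heights and intersection numbers are non-negative.
\item[(ii)] If $\ol{L}$ is nef of positive degree, then $\liminf_{\bo{c}}h_{\ol{L}}(\bo{c})\geq\ol{L}^2/(2\deg\ol{L})$.
\item[(iii)] A symmetric, rigidified, relatively ample line bundle on an abelian scheme over $\cC$ has a nef adelic extension $\ol{L}$ with $[2]^*\ol{L}=4\ol{L}$, obtained by Tate's limit process.
\end{enumerate}
\end{proposition}

By approximating the coefficients from below, (ii) extends to positive real combinations of nef bundles.

In (iii), let $P$ be a section. By construction the nef bundle $P^*\ol{L}$ has degree $\hh(P)$ and height function $\hh(P(\bo{c}))$. Its curvature is $\rho(z)\,d^2t$. Indeed, the invariant norm of a theta function is its modulus times $\exp(-\pi\,{}^t\beta Y\beta)$, and $\partial\db({}^t\beta Y\beta)=\rho(z)/2$. Similarly, let $\ol{\mathcal{O}(1)}$ be the nef bundle on $\mathbb{P}^1$ that defines the Weil height. Then $u^*\ol{\mathcal{O}(1)}$ has degree $\deg u$, height function $h(u(\bo{c}))$ and curvature $(\deg u)\,\omega_u$.

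\begin{proposition}\label{heightenergy}
If $P\in\Lambda$ and $v\in\Gamma$ are moving, then
$$
\liminf_{\bo{c}}\big(h_P(\bo{c})+h_v(\bo{c})\big)\geq\frac14\min_\sigma\|\omega_{P,\sigma}-\omega_{v,\sigma}\|^2.
$$
\end{proposition}

\begin{proof}
First, a real combination $\ol{M}$ of integrable bundles with $\deg\ol{M}=0$ satisfies $\ol{M}^2\leq0$. On a projective model this is the Hodge index theorem of Faltings \cite{Fal} and Hriljac \cite{Hri}. In general, we approximate $\ol{M}$ by models, whose degrees tend to $0$. We make these degrees exactly $0$ by adding multiples, tending to $0$, of a fixed ample hermitian bundle, and we pass to the limit.

Let $\ol{L}_1$ and $\ol{L}_2$ be the bundles attached to $P$ and $v$, divided by their degrees. Let $0<\delta<\min_\sigma\|\omega_{P,\sigma}-\omega_{v,\sigma}\|$. For each $\sigma$ choose a smooth compactly supported $\phi_\sigma$ with
$$
\cD(\phi_\sigma)=\delta^2,\qquad\int\phi_\sigma\,d(\omega_{P,\sigma}-\omega_{v,\sigma})\geq\delta^2.
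$$
As $k$ has no real place, this can be done compatibly with complex conjugation. Let $\ol{O}$ be the trivial bundle with $\|1\|=\exp(-\phi_\sigma)$ on $X_\sigma$. Its curvature is $(\Delta\phi_\sigma)\nu$. Hence $\ol{O}^2=-\delta^2$ and $\ol{O}\cdot(\ol{L}_1-\ol{L}_2)\geq\delta^2$. Using $\ol{L}_i^2\geq0$, we find
$$
0\geq(\ol{L}_1-\ol{L}_2+\ol{O})^2\geq-2\ol{L}_1\cdot\ol{L}_2+\delta^2.
$$
So $(\ol{L}_1+\ol{L}_2)^2\geq\delta^2$. We conclude by applying Proposition \ref{YZ}(ii) to $\ol{L}_1+\ol{L}_2$, which has degree $2$.
\end{proof}

\section{The main estimate}

This section is purely analytic. We work with one complex embedding and drop it from the notation.

\begin{proposition}\label{main}
Let $P\in\Lambda$ and $v\in\Gamma$ be moving. In cases (1) and (2) we have
$$
\|\omega_P-\omega_v\|^2\geq\gamma_1N^5/\chi^6,
$$
where $\gamma_1>0$ depends only on $S,\lambda,\mu,P_1,\dots,P_n$. In case (3) we have
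$$
\|\omega_P-\omega_v\|\geq\frac{1}{39\sqrt{\chi}}.
$$
\end{proposition}

The data on which $\gamma_1$ depends have finitely many conjugates over $\Q$. So the same $\gamma_1$ can be used for all embeddings, whatever the field of definition of $\cC$ and the $Q_j$.

\subsection{Cases (1) and (2)}

Here all constants, including those implied by $\ll$ and $\asymp$, depend only on $S,\lambda,\mu,P_1,\dots,P_n$. We use the disc $U$ of Section \ref{prelim} and abbreviate $\rho_1(z_{\bo{x}})$ to $\rho_{\bo{x}}$. Let $\mathbb{S}\subseteq\R^n$ be the ellipsoid on which $\sum x_iP_i$ has N\'eron--Tate height $1$ over $\Qbar(S)$. We first show that the obstruction of Lemma \ref{rigid} can be seen at order four.

\begin{lemma}\label{jets}
There are $\gamma_2>0$ and finitely many closed squares in $U$ such that, for each $\bo{x}\in\mathbb{S}$, one of the squares has the following property. If $t$ lies in the square and $z$ is holomorphic near $t$, then some partial derivative of order at most $4$ of $\rho_{\bo{x}}-\rho_2(z)$ has absolute value at least $\gamma_2$ at $t$.
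\end{lemma}

\begin{proof}
Put $b=\tau_2'/2iy_2$. Let $s$ be a smooth real function on an open set $U'\subseteq U$. On $U'\times\R/2\pi\Z$, with second coordinate $\theta$, consider the complex vector field
$$
V=\db+\left(i\db s-ibe^{-2i\theta}\right)\frac{\partial}{\partial\theta}.
$$
For a real function $\theta_0(t)$, the function $w=\exp(s+i\theta_0)$ solves $\db w=b\ol{w}$ if and only if $V$ is tangent to the graph of $\theta_0$. A direct computation gives $[V,\ol{V}]=-2i\Phi\,\partial/\partial\theta$, where
$$
\Phi=A-\Re\left(Ce^{-2i\theta}\right),\qquad A=\partial\db s-2|b|^2,\qquad C=\partial b-2b\,\partial s.
$$
If $V$ is tangent to a graph, then so are $\ol{V}$ and $[V,\ol{V}]$. Hence $\Phi$, $V\Phi$ and $V^2\Phi$ vanish on that graph.

Given a smooth real function $\rho$, we say that $\rho$ is \emph{obstructed} at $t$ if $\rho(t)>0$ and, for $s=\frac12\log(y_2\rho)$, the functions $\Phi$, $V\Phi$ and $V^2\Phi$ have no common zero on the circle above $t$. By compactness of the circle, this is an open condition on $t$ and the $4$-jet of $\rho$ at $t$. By \eqref{vekua} and the previous paragraph, a function $\rho_2(z)$ is nowhere obstructed.

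We claim that each $\rho_{\bo{x}}$ is obstructed somewhere. Suppose not, and work on a disc where $\rho_{\bo{x}}>0$. Then $\Phi$ has a zero above each point, so $|A|\leq|C|$. If $C$ vanishes identically, so does $\Phi$, and the Frobenius theorem gives a local graph tangent to $V$.

Otherwise we shrink the disc so that $C\neq0$, and either $|A|<|C|$ throughout or $|A|=|C|$ throughout. The zero set of $\Phi$ then consists of the graphs of finitely many smooth functions $\theta_j$. Near each of them $\Phi=(\theta-\theta_j)^l\Phi_j$, with $\Phi_j$ smooth and non-vanishing, and with $l=1$ or $l=2$ respectively. On the graph we have
$$
V^l\Phi=l!\,\big(V(\theta-\theta_j)\big)^l\,\Phi_j.
$$
By assumption the disc is covered by the finitely many closed sets above which $V^l\Phi$ vanishes on the $j$-th graph. One of them has an interior point, and near that point $V$ is tangent to the graph.

In either situation we get a local solution of $\db w=b\ol{w}$ with $|w|^2/y_2=\rho_{\bo{x}}$. This contradicts Lemmas \ref{converse} and \ref{rigid}, and the claim follows.

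By openness, each $\bo{x}\in\mathbb{S}$ has a neighborhood, a closed square and a positive number with the following property. For $\bo{x}'$ in the neighborhood and $t$ in the square, every $4$-jet at $t$ that differs from the jet of $\rho_{\bo{x}'}$ by less than this number is obstructed. Finitely many such neighborhoods cover $\mathbb{S}$.
\end{proof}

We now prove Proposition \ref{main} in cases (1) and (2). Write $Q=v$. Let $\bo{x}\in\mathbb{S}$ be proportional to the coefficient vector of $P$, and take the square given by Lemma \ref{jets}.

Let $\pi\colon\cC'\to S$ be the finite morphism, with $\cC'$ smooth, that extends $\cC\to S$. Let $e_p$ be its ramification index at $p$, and let $\Sigma$ be the set of points of $\cC'$ that are ramified or lie outside $\cC$. The Riemann--Hurwitz formula reads
$$
\chi=N\chi(S)+\sum_{p\in\cC'}(e_p-1)+|\cC'\setminus\cC|.
$$
It gives $\chi\geq N$ and $\sum_{p\in\Sigma}e_p\leq2\chi$.

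Put $M=\lceil2\sqrt{\chi/N}\,\rceil$, and cut our square into $M^2$ equal squares. Their inscribed open discs have radius $r\asymp\sqrt{N/\chi}$. Consider the connected components of the preimages of these discs under $\pi$. Their degrees add up to $NM^2\geq4\chi$. A component has Euler characteristic at most $1$, so its degree is at most $1+\sum(e_p-1)$, the sum being over its points. The components that meet $\Sigma$ therefore have total degree at most $2\chi$.

The remaining components lie in $X$ and map isomorphically onto their discs. There are at least $NM^2/2$ of them. At most $NM^2/4$ have $\omega_Q$-measure larger than $4/(NM^2)$, and we discard these. We are left with $J\geq NM^2/4\geq\chi$ disjoint discs in $X$.

Let $\Omega$ be one of them, identified with its image, and let $t_0$ be its center. The height of $P$ over $\Qbar(\cC)$ is $N$ times its height over $\Qbar(S)$. So on $\Omega$ we have
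$$
\omega_P=\frac{\rho_{\bo{x}}}{N}\,d^2t,\qquad\omega_Q=\frac{\rho_2(z)}{N}\,d^2t,\qquad\int_\Omega\rho_2(z)\,d^2t\leq\frac{4}{M^2}\ll r^2,
$$
where $z$ is $\sqrt{N/\hh(Q)}$ times a logarithm of $Q$.

Write $z=\alpha+\tau_2\beta$. Without changing $\rho_2(z)$, we may assume that $\alpha$ and $\beta$ have mean zero on $\Omega$. By \eqref{betti}, the squares of their first derivatives are $\ll\rho_2(z)$. The Poincar\'e inequality then yields $\int_\Omega|z|^2\,d^2t\ll r^4$. By Cauchy's estimates, $|z^{(l)}|\ll_l r^{1-l}$ for $|t-t_0|\leq r/2$ and all $l\geq0$. Hence all derivatives of order $l$ of
$$
f(\xi)=\big(\rho_{\bo{x}}-\rho_2(z)\big)(t_0+r\xi/2)
$$
are $\ll_l1$ on the unit disc. On the other hand, by Lemma \ref{jets}, some derivative of $f$ of order at most $4$ has absolute value $\gg r^4$ at $0$.

Fix a smooth real function $\zeta$ with compact support in the unit disc and equal to $1$ near $0$. The Sobolev embedding $H^6(\R^2)\subseteq C^4(\R^2)$ and H\"older's inequality for the Fourier transform give
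$$
r^4\ll\|\zeta f\|_{H^6}\leq\|\zeta f\|_{H^{-1}}^{4/5}\,\|\zeta f\|_{H^{34}}^{1/5}\ll\|\zeta f\|_{H^{-1}}^{4/5}.
$$
So there is a smooth real $\psi$ with $\|\psi\|_{H^1}\leq1$ and $\int\psi\zeta f\,d^2\xi\gg r^5$. Transporting $\psi\zeta$ back to $\Omega$, we get a smooth function $\phi_\Omega$ with compact support in $\Omega$ such that
$$
\cD(\phi_\Omega)\ll1,\qquad\int\phi_\Omega\,d(\omega_P-\omega_Q)\gg r^7/N.
$$
We use the sum of these $J$ functions in \eqref{test} and obtain
$$
\|\omega_P-\omega_Q\|^2\gg\frac{Jr^{14}}{N^2}\gg\frac{N^5}{\chi^6}.
$$

\subsection{Case (3)}

From now on we write $\omega_P=\varrho\,\nu$. The following lemma is all we need to know about the smooth function $\varrho$.

\begin{lemma}\label{bochner}
We have $\cD\big(\log(\varrho+1/\chi)\big)\leq\frac32\chi$.
\end{lemma}

\begin{proof}
Write the hyperbolic metric locally as $\kappa^2|dt|^2$, so that $\partial\db\log\kappa^2=\kappa^2/2$. The hermitian metric of $\operatorname{Lie}(\cA)\otimes\Omega^1_X$ is $(a,a')=\kappa^{-2}\,{}^t\ol{a'}\,Y^{-1}a$, and we denote its norm by $|\cdot|$. Let $w\,dt$ be the section attached to $P$, multiplied by a positive constant so that $|w|^2=\varrho$. It still satisfies \eqref{vekua}.

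The Chern connection is $D\,dt+\db\,d\bar t$, where $D=\partial-BY^{-1}-\partial\log\kappa^2$. Since $B$ is holomorphic and $\db Y=\ol{B}$, we have
$$
\db D-D\db=BY^{-1}\ol{B}Y^{-1}-\kappa^2/2.
$$
Since $B$ is symmetric, \eqref{vekua} gives $(BY^{-1}\ol{B}Y^{-1}w,w)=|\db w|^2$. Therefore
\begin{equation}\label{BK}
\db(Dw,w)-\partial(\db w,w)=|Dw|^2-|\db w|^2+\big((\db D-D\db)w,w\big)=|Dw|^2-\frac{\kappa^2}{2}\varrho.
\end{equation}

The functions $p=|Dw|/\kappa$ and $q=|\db w|/\kappa$ are defined on all of $X$. We claim that
\begin{equation}\label{schwarz}
q\leq\sqrt{\varrho}/2.
\end{equation}
By \eqref{vekua} it suffices to bound the operator norm of $Y^{-1/2}BY^{-1/2}$ by $\kappa/2$. Lift to the universal cover, the unit disc, with the given point at the origin, where $\kappa=2$. The matrix $\widetilde{Z}=Y(0)^{-1/2}(Z-\Re Z(0))Y(0)^{-1/2}$ is symmetric, has positive definite imaginary part, and equals $i$ times the identity at $0$. Its Cayley transform $(\widetilde{Z}-i)(\widetilde{Z}+i)^{-1}$ has norm at most $1$ on the disc. By Cauchy's estimate, so does the derivative of this transform at $0$. That derivative is the value of $Y^{-1/2}BY^{-1/2}$ at $0$, which proves \eqref{schwarz}.

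By \eqref{BK}, the global $1$-form $(Dw,w)\,dt+(\db w,w)\,d\bar t$ has differential $4\pi i\,(p^2-\varrho/2)\,\nu$. We multiply this form by $\zeta_j^2$, with $\zeta_j$ as in Section \ref{energy}, and apply Stokes' theorem. With norms in $L^2(\nu)$, and using \eqref{schwarz} and $\int\varrho\,d\nu=1$, we get
$$
\|\zeta_jp\|^2\leq\frac12+O\left(\frac1j\int\zeta_j(p+q)\sqrt{\varrho}\,d\nu\right)\leq\frac12+O\left(\frac{\|\zeta_jp\|+1}{j}\right).
$$
Letting $j\to\infty$ gives $\|p\|\leq1/\sqrt2$. Together with \eqref{schwarz}, this yields
$$
\|p+q\|^2\leq\left(\frac1{\sqrt2}+\frac12\right)^2<\frac32.
$$

Finally, $\partial\varrho=(Dw,w)+(w,\db w)$, so $|\nabla\varrho|=2|\partial\varrho|/\kappa\leq2(p+q)\sqrt{\varrho}$. As $\varrho+1/\chi\geq2\sqrt{\varrho/\chi}$, we obtain $|\nabla\log(\varrho+1/\chi)|\leq(p+q)\sqrt{\chi}$.
\end{proof}

We turn to the function $u=v$, and set
$$
H=\frac{\log|u|}{\deg u},\qquad G=|\nabla H|^2.
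$$
The function $H$ is harmonic on $X$. The measure $\omega_u$ is carried by the set $\{H=0\}$, and as a distribution it equals $(\Delta\max\{H,0\})\,\nu$. Changing variables by $u$ and using polar coordinates, we see that
\begin{equation}\label{coarea}
\int_Xf(H)\,G\,d\nu=\int_\R f(x)\,dx
\end{equation}
for every Borel function $f\geq0$.

\begin{lemma}\label{spread}
For $T>0$, let $\omega_T$ be the probability measure $\frac{1}{2T}\mathbf{1}_{\{|H|<T\}}G\,\nu$. Then $\|\omega_T-\omega_u\|^2\leq T/6$.
\end{lemma}

\begin{proof}
Let $f(x)=\max\{T-|x|,0\}^2/4T$. The function $\max\{x,0\}+f(x)$ has a Lipschitz derivative, and its second derivative is $\frac1{2T}\mathbf{1}_{(-T,T)}$. Hence $\omega_T-\omega_u=\Delta(f\circ H)\,\nu$. By the Cauchy--Schwarz inequality and \eqref{coarea},
$$
\|\omega_T-\omega_u\|^2\leq\cD(f\circ H)=\int_\R f'(x)^2\,dx=T/6.\qedhere
$$
\end{proof}

Our test function compares $G$ with $\varrho$. For $\varepsilon>0$ we define
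$$
R=\varrho+\frac1\chi,\qquad F=6\chi G+\varepsilon,\qquad\phi=\frac{R}{R+F}.
$$

\begin{lemma}\label{testfn}
We have $\cD(\phi)\leq\frac23\chi$.
\end{lemma}

\begin{proof}
Locally $\kappa^2F=24\chi|\partial H|^2+\varepsilon\kappa^2$, and $\partial H$ is holomorphic. Both summands have subharmonic logarithm, hence so does their sum. As $\Delta\log\kappa^2=2$, this means that
\begin{equation}\label{subh}
\Delta\log F\geq-2.
\end{equation}

Next we check that $|\nabla\log F|$ is bounded. Near a point at infinity, choose a coordinate $t$ with $\kappa^{-1}=|t|\log(1/|t|)$. Then $G=|t^la(t)|^2\log^2|t|$, where $l\geq0$ and $a$ is holomorphic with $a(0)\neq0$. If $l=0$ then $|\nabla\log G|$ is bounded near $t=0$, and if $l>0$ then $|\nabla G|$ is. Either bound suffices.

Now write $\phi=\psi(\ell)$, where $\ell=\log F-\log R$ and $\psi(x)=1/(1+e^x)$. We have $|\psi'|=\psi(1-\psi)\leq1/4$. By the above and Lemma \ref{bochner}, $\cD(\ell)$ and $\cD(\phi)$ are finite. The function $\Psi(x)=\int_{-\infty}^x\psi'^2$ takes values between $0$ and $\int_0^1s(1-s)\,ds=1/6$, and
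$$
|\nabla\phi|^2=\nabla(\Psi\circ\ell)\cdot\nabla\log F-\psi'(\ell)\,\nabla\phi\cdot\nabla\log R.
$$
For the first term, integration by parts and \eqref{subh} give
$$
\int\zeta_j\nabla(\Psi\circ\ell)\cdot\nabla\log F\,d\nu=-\int\zeta_j\Psi(\ell)\,\Delta\log F\,d\nu+O(1/j)\leq\frac{\chi}{3}+O(1/j).
$$
We let $j\to\infty$. For the second term we use the Cauchy--Schwarz inequality and Lemma \ref{bochner}. Altogether,
$$
\cD(\phi)\leq\frac\chi3+\frac14\sqrt{\frac32\chi\,\cD(\phi)}\leq\frac\chi3+\frac{\cD(\phi)}{4}+\frac{3\chi}{32}.
$$
Thus $\cD(\phi)\leq\frac{41}{72}\chi<\frac23\chi$.
\end{proof}

We can now finish the proof of Proposition \ref{main}. Put $\delta=\|\omega_P-\omega_u\|$, which we may assume to be finite.

We first bound the integral of $\phi$ against $\omega_u$ from above. We have $\phi G\leq R/6\chi$ and $\int R\,d\nu=2$. For $T=1/\chi$ this gives $\int\phi\,d\omega_T\leq1/6$. By Lemmas \ref{spread} and \ref{testfn},
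\begin{equation}\label{upper}
\int\phi\,d\omega_u\leq\frac16+\sqrt{\frac{1}{6\chi}\cdot\frac{2\chi}{3}}=\frac12.
\end{equation}

We then bound the integral against $\omega_P$ from below, this time with $T=1/(72\chi)$. The function $\min\{|H|,T\}$ vanishes on the support of $\omega_u$, and its Dirichlet integral is $2T$ by \eqref{coarea}. So \eqref{test} gives
$$
\omega_P\big(\{|H|\geq T\}\big)\leq\delta\sqrt{2/T}=12\,\delta\sqrt{\chi}.
$$
On the complement of this set we use $(1-\phi)\varrho\leq F$. By \eqref{coarea}, the integral of $F$ over $\{|H|<T\}$ is at most $12\chi T+\varepsilon\chi=1/6+\varepsilon\chi$. Hence
\begin{equation}\label{lower}
\int\phi\,d\omega_P\geq\frac56-\varepsilon\chi-12\,\delta\sqrt{\chi}.
\end{equation}

By Lemma \ref{testfn}, the integrals in \eqref{upper} and \eqref{lower} differ by at most $\delta\sqrt{\chi}$. Letting $\varepsilon\to0$, we obtain $1/3\leq13\,\delta\sqrt{\chi}$, as claimed.

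\section{Bounded height}

So far $P$ and $v$ have been fixed, whereas in the theorems they may vary with $\bo{c}$. The two lemmas of this section close this gap. Passing to limits in the real span of the sections is an idea we take from \cite{DM24}.

Let $h_{\cC}\geq1$ be a Weil height attached to a divisor of degree $1$ on the smooth completion of $\cC$. For each section $P$ of an abelian scheme over $\cC$, Silverman \cite[Theorems A and B]{Sil} proved that
\begin{equation}\label{silverman}
\hh(P(\bo{c}))=O(h_{\cC}(\bo{c})),\qquad\lim_{h_{\cC}(\bo{c})\to\infty}\frac{\hh(P(\bo{c}))}{h_{\cC}(\bo{c})}=\hh(P).
\end{equation}

\begin{lemma}\label{bounded}
If $\epsilon_{\bo{P}}$ is bounded on a subset of $\cC(\Qbar)$, then so is $h_{\cC}$.
\end{lemma}

\begin{proof}
By \eqref{silverman}, the Gram matrix of the $P_i(\bo{c})$, divided by $h_{\cC}(\bo{c})$, tends to the Gram matrix of the $P_i$. The latter is positive definite. So $\epsilon_{\bo{P}}(\bo{c})\geq h_{\cC}(\bo{c})/2$ once $h_{\cC}(\bo{c})$ is large.
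\end{proof}

\begin{lemma}\label{compact}
Let $(\bo{c}_l)$ be a sequence of bounded height in $\cC(\Qbar)$. Let $(v_l)$ be a sequence of moving elements of $\Gamma$ such that $h_{v_l}(\bo{c}_l)$ is bounded. Then, for every $\varepsilon>0$, there is a moving $v\in\Gamma$ with $h_v(\bo{c}_l)\leq h_{v_l}(\bo{c}_l)+\varepsilon$ for infinitely many $l$. The same holds for $\Lambda$.
\end{lemma}

\begin{proof}
We write the group additively and fix a norm $\|\cdot\|$ on $W=\Gamma\otimes\R$. For sections put $|v|=\hh(v)^{1/2}$ and $|v|_l=\hh(v(\bo{c}_l))^{1/2}$. For functions put $|v|=\deg v$ and $|v|_l=h(v(\bo{c}_l))$. These extend to seminorms on $W$, and $h_v(\bo{c}_l)$ is $|v|_l/|v|$ or its square.

The generators of $\Gamma$ have bounded height at the $\bo{c}_l$. Hence $|v|_l\ll\|v\|$, uniformly in $l$. The kernel $W_0$ of $|\cdot|$ is spanned by the constant elements of $\Gamma$. On $W_0$ the seminorm $|\cdot|_l$ does not depend on $l$. It is a norm there, by the positivity of the N\'eron--Tate form over number fields or by the $S$-unit theorem. Decomposing $v$ along $W_0$ and a complement, we deduce that $\|v\|\ll|v|+|v|_l$, again uniformly in $l$.

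The vectors $v_l/|v_l|$ are therefore bounded, and we pass to a subsequence along which they converge. Since $|\cdot|_l\ll\|\cdot\|$, any sufficiently late term of this subsequence can be taken as $v$. The proof for $\Lambda$ is the same, with $W_0=0$.
\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

Put $\eta=\gamma_1N^5/(4\chi^6)$ in cases (1) and (2). In case (3) put $\eta=1/(6084\chi)$, noting that $6084=4\cdot39^2$. By Propositions \ref{heightenergy} and \ref{main},
\begin{equation}\label{fixed}
\liminf_{\bo{c}}\big(h_P(\bo{c})+h_v(\bo{c})\big)\geq\eta
\end{equation}
for all moving $P\in\Lambda$ and $v\in\Gamma$.

Let $\eta'<\eta$. Suppose that the sum $\epsilon_{\bo{P}}+\epsilon_{\bo{Q}}$, or $\epsilon_{\bo{P}}+\epsilon_{\bo{u}}$, is less than $\eta'$ at infinitely many distinct points $\bo{c}_l$. Then there are moving $P^{(l)}\in\Lambda$ and $v_l\in\Gamma$ with
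$$
h_{P^{(l)}}(\bo{c}_l)+h_{v_l}(\bo{c}_l)<\eta'.
$$
By Lemma \ref{bounded} the $\bo{c}_l$ have bounded height. We apply Lemma \ref{compact} with $\varepsilon=(\eta-\eta')/3$, first to $\Lambda$ and then, along the resulting subsequence, to $\Gamma$. This produces fixed moving $P$ and $v$ with $h_P(\bo{c}_l)+h_v(\bo{c}_l)<\eta-\varepsilon$ for infinitely many $l$, in contradiction with \eqref{fixed}.

Taking $\eta'=\eta/2$ proves Theorem \ref{thm1} with $\gamma=\gamma_1/8$. Taking $\eta'=10^{-4}/\chi$ proves Theorem \ref{thm3}, and with it Theorem \ref{thm2}. \qed

\section{Optimality}\label{sharp}

We show that no bound of larger order than $1/\chi$ is possible, even when the first relation is exact. Fix $S$, $\lambda$, $\mu$ and one point $P=P_1$ as in Theorem \ref{thm1}. The implied constants below depend only on these data.

Let $\mathcal{T}$ be the set of $\bo{c}\in S(\Qbar)$ at which $P(\bo{c})$ is torsion. Where $w\neq0$, the coordinates $(\alpha,\beta)$ of $P$ define a local diffeomorphism, by \eqref{betti}. They therefore take rational values infinitely often, so $\mathcal{T}$ is infinite. It has bounded height by Lemma \ref{bounded}.

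Let $u$ be the abscissa of $lP$, for a large integer $l$. The Weil height of the abscissa of a point of $E_\lambda$ differs from twice its N\'eron--Tate height by $O(1+h(\lambda))$, over number fields and function fields alike \cite{Zim}. Hence $\deg u\asymp l^2$, while $h(u(\bo{c}))\ll1$ for every $\bo{c}\in\mathcal{T}$ that is not a pole of $u$. Let $\cC$ be $S$ without the zeros and poles of $u$, so that $\chi\ll l^2$. At infinitely many points of $\cC$ we then have
$$
\epsilon_{\bo{P}}(\bo{c})=0,\qquad\epsilon_{\bo{u}}(\bo{c})\ll l^{-2}\ll1/\chi.
$$
Theorem \ref{thm2} itself now shows that $\chi\gg l^2$, so $\chi$ is unbounded in these examples. Thus only the numerical constant in \eqref{gap} can be improved.

For Theorem \ref{thm1}, let $Q$ be a point of $E_\mu$ with abscissa $u$. It is defined on a finite cover $\cC\to S$ with $N\leq2$ and $\chi\ll l^2$. We have $\hh(Q)\gg l^2$, and $\hh(Q(\bo{c}))\ll1$ above $\mathcal{T}$. So again $\epsilon_{\bo{P}}(\bo{c})=0$ and $\epsilon_{\bo{Q}}(\bo{c})\ll1/\chi$ infinitely often.

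Finally, fix $l$ and replace $\cC$ by a connected finite \'etale cover of large degree. This multiplies $\chi$ and $N$ by that degree and divides $\epsilon_{\bo{Q}}$ by it. It creates no new branch points on $S$. Hence the order $1/\chi$ given by Theorem \ref{thm1} for a bounded number of branch points is optimal too.

\begin{thebibliography}{99}

\bibitem{AD} F. Amoroso and S. David, \emph{Minoration de la hauteur normalis\'ee dans un tore}, J. Inst. Math. Jussieu 2 (2003).

\bibitem{ACZ} Y. Andr\'e, P. Corvaja and U. Zannier, \emph{The Betti map associated to a section of an abelian scheme}, Invent. Math. 222 (2020).

\bibitem{BC16} F. Barroero and L. Capuano, \emph{Linear relations in families of powers of elliptic curves}, Algebra Number Theory 10 (2016).

\bibitem{BC17} F. Barroero and L. Capuano, \emph{Unlikely intersections in products of families of elliptic curves and the multiplicative group}, Q. J. Math. 68 (2017); arXiv:1606.02063.

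\bibitem{BC20} F. Barroero and L. Capuano, \emph{Unlikely intersections in families of abelian varieties and the polynomial Pell equation}, Proc. Lond. Math. Soc. 120 (2020).

\bibitem{Ber} D. Bertrand, \emph{Th\'eories de Galois diff\'erentielles et transcendance}, Ann. Inst. Fourier 59 (2009).

\bibitem{BMPZ} D. Bertrand, D. Masser, A. Pillay and U. Zannier, \emph{Relative Manin--Mumford for semi-abelian surfaces}, Proc. Edinb. Math. Soc. 59 (2016).

\bibitem{CGHX} S. Cantat, Z. Gao, P. Habegger and J. Xie, \emph{The geometric Bogomolov conjecture}, Duke Math. J. 170 (2021).

\bibitem{DKY} L. DeMarco, H. Krieger and H. Ye, \emph{Uniform Manin--Mumford for a family of genus 2 curves}, Ann. of Math. 191 (2020).

\bibitem{DM20} L. DeMarco and N. M. Mavraki, \emph{Variation of canonical height and equidistribution}, Amer. J. Math. 142 (2020).

\bibitem{DM24} L. DeMarco and N. M. Mavraki, \emph{Elliptic surfaces and intersections of adelic $\R$-divisors}, J. Eur. Math. Soc. 26 (2024); arXiv:2012.14529.

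\bibitem{DO} G. A. Dill and N. Ottolini, \emph{On the Zilber--Pink conjecture for complex semiabelian varieties}, arXiv:2612.22379.

\bibitem{Fal} G. Faltings, \emph{Calculus on arithmetic surfaces}, Ann. of Math. 119 (1984).

\bibitem{FRL} C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. 335 (2006).

\bibitem{Gal} A. Galateau, \emph{Le probl\`eme de Bogomolov effectif sur les vari\'et\'es ab\'eliennes}, Algebra Number Theory 4 (2010).

\bibitem{Hab} P. Habegger, \emph{A Bogomolov property for curves modulo algebraic subgroups}, Bull. Soc. Math. France 137 (2009).

\bibitem{HP} P. Habegger and J. Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem{Hri} P. Hriljac, \emph{Heights and Arakelov's intersection theory}, Amer. J. Math. 107 (1985).

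\bibitem{Kuh} L. K\"uhne, \emph{The relative Bogomolov conjecture for fibered products of elliptic curves}, arXiv:2103.06203.

\bibitem{Lang} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.

\bibitem{MZ} D. Masser and U. Zannier, \emph{Torsion points on families of products of elliptic curves}, Adv. Math. 259 (2014).

\bibitem{OAI} OpenAI, \emph{Effective Zilber--Pink for mixed Shimura varieties}, preprint, December 11, 2026.

\bibitem{Pila} J. Pila, \emph{O-minimality and the Andr\'e--Oort conjecture for $\C^n$}, Ann. of Math. 173 (2011).

\bibitem{Sil} J. H. Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. Reine Angew. Math. 342 (1983).

\bibitem{Via} E. Viada, \emph{Nondense subsets of varieties in a power of an elliptic curve}, Int. Math. Res. Not. (2009).

\bibitem{Wil} R. Wilms, \emph{A uniform lower bound for the Zhang--Kawazumi invariant and applications to the Bogomolov conjecture}, arXiv:2609.35736.

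\bibitem{YZ} X. Yuan and S.-W. Zhang, \emph{Adelic Line Bundles on Quasi-projective Varieties}, Annals of Mathematics Studies, Princeton University Press; arXiv:2105.13587.

\bibitem{Zim} H. G. Zimmer, \emph{On the difference of the Weil height and the N\'eron--Tate height}, Math. Z. 147 (1976).

\end{thebibliography}

\end{document}
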